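# A short proof of the approximate converse theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lee's approximate converse theorem bounds the distance from a set of unramified local representations of $GL(n)$ to the cuspidal spectrum by the failure of a Whittaker series to be automorphic. We give a short proof for every $n$ that uses neither Eisenstein series nor bounds towards the Ramanujan conjecture. The main point is that, high in the cusp, the modular group can be replaced by a solvable group. The statement needs a correction: we show that with its printed constants it is false for large even $n$.

## 1. Introduction

Maass cusp forms for $SL(n,\mathbb Z)$ exist in abundance, by work of Selberg [Se] for $n=2$, Miller [Mi] for $n=3$ and Müller [Mü] in general. Individual forms are found numerically, so one wants to deduce from an approximation that a true form lies nearby. Booker, Strömbergsson and Venkatesh [BSV] did this for $SL(2,\mathbb Z)$, removing the continuous spectrum with an operator of Lindenstrauss and Venkatesh [LV]. Child [Ch] extended their method to arbitrary level and character.

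In answer to a question of Sarnak, Lee [L1, Theorem 1.13], [L2] treated unramified representations of $GL(n)$. That is the only proof for general $n$ known to us. It builds an annihilating operator from distributions and Hecke operators, and proves cuspidality through Langlands's spectral decomposition. It then estimates norms using the bounds of Luo, Rudnick and Sarnak [LRS] and the Fourier–Whittaker expansion of a cuspidal function.

We replace these steps by one inequality, Theorem 1.6. The whole proof occupies §2 and §3.1. The last two subsections compare the result with the printed statement.

### 1.1. Quasi-Maass forms and their cuspidal part

Fix $n\ge2$, and put $\Gamma=GL(n,\mathbb Z)$ and $\mathbb H^n=PGL(n,\mathbb R)/PO(n)$. Implied constants may depend on $n$. Write points of $\mathbb H^n$ as $z=xy$, with $x$ upper unipotent and
$$y=\operatorname{diag}(a_1,\dots,a_n)=\operatorname{diag}(y_1\cdots y_{n-1},\dots,y_1,1).$$
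The invariant measure is $d^*z=\prod dx_{ij}\,d^*y$, where $d^*y=\prod y_j^{-j(n-j)-1}dy_j$. Let $\Sigma_Y$ be the set where all $y_j>Y$, and $\Sigma_{Y,1/2}$ its subset where all $|x_{ij}|\le\frac12$.

For $1\le j<n$ and a prime $q$, the Casimir and Hecke operators are
$$\mathcal C^{(j)}=\frac{(n-j-1)!}{n!}\sum E_{i_1i_2}\cdots E_{i_{j+1}i_1},\qquad T_q^{(j)}\phi(z)=q^{-j(n-j)/2}\sum_{\beta\in G_q^{(j)}}\phi(\beta z).$$
Here the matrix units $E_{ik}$ act by right differentiation, and $G_q^{(j)}$ consists of the upper triangular Hermite representatives of $\Gamma\backslash\Gamma\operatorname{diag}(qI_j,I_{n-j})\Gamma$.

Let $\ell\in\mathbb C^n$ have sum zero, and put $\rho_i=(n+1-2i)/2$. Denote by $\lambda_\infty^{(j)}(\ell)$ the eigenvalue of $\mathcal C^{(j)}$ on $\varphi_\ell(z)=\prod a_i^{\ell_i+\rho_i}$. The Laplace eigenvalue is
$$\lambda_n(\ell)=-\lambda_\infty^{(1)}(\ell)=\frac{n+1}{12}-\frac{\sum\ell_i^2}{n(n-1)}.$$
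Denote by $\lambda_q^{(j)}(\ell)$ the $j$th elementary symmetric function of the $q^{-\ell_i}$. A joint eigenfunction with eigenvalues $\lambda_v^{(j)}(\ell)$, $1\le j<n$, is said to have *parameter $\ell$ at $v$*. As in [L1, §2], the parameters of an unramified cuspidal representation are those of its Hecke–Maass form.

Let $M$ be a set of places containing $\infty$ and a prime $p$. Let $\Pi_M=\{\pi_v\}_{v\in M}$ consist of irreducible unramified unitary generic representations of $PGL(n,\mathbb Q_v)$, with parameters $\ell_v$. These satisfy $|\operatorname{Re}\ell_{v,i}|<\frac12$. The next three notions are Lee's.

**Definition 1.1 (Distance).** Let $S\subset M$ be finite with $\infty\in S$. If $\pi$ has parameters $\ell_v'$, put
$$d_S(\pi,\Pi_M)=\sum_{j<n}\bigl|\lambda_\infty^{(j)}(\ell'_\infty)-\lambda_\infty^{(j)}(\ell_\infty)\bigr|^2+\sum_{q\in S-\{\infty\}}\ \sum_{j\le n/2}\bigl|\lambda_q^{(j)}(\ell'_q)-\lambda_q^{(j)}(\ell_q)\bigr|^2.$$

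Let $W$ be Jacquet's Whittaker function with parameter $\ell_\infty$. Define a multiplicative function $c(m_1,\dots,m_{n-1})$ as follows. For $q\in M$, the value $c(q^{k_1},\dots,q^{k_{n-1}})$ is the Schur polynomial in the $q^{-\ell_{q,i}}$ whose partition has parts $k_i+\dots+k_{n-1}$. The function vanishes if a prime outside $M$ divides some $m_j$.

**Definition 1.2 (Quasi-Maass form).** With $m=\operatorname{diag}(m_1\cdots m_{n-1},\dots,m_1,1)$ and $N$ denoting upper unipotent matrices, put
$$F(z)=\sum_{\gamma\in N(n-1,\mathbb Z)\backslash GL(n-1,\mathbb Z)}\ \sum_{m_1,\dots,m_{n-1}\ge1}\frac{c(m_1,\dots,m_{n-1})}{\prod m_j^{j(n-j)/2}}\,W\!\left(m\begin{pmatrix}\gamma&\\&1\end{pmatrix}z\right).\tag{1.3}$$

The terms with $\det\gamma=-1$ correspond to those with $m_{n-1}<0$ in [L1]. The function $F$ is invariant under the elements of $\Gamma$ with last row $(0,\dots,0,\pm1)$.

Let $\widetilde{\mathfrak F}$ be the set of $z$ whose last row is a shortest nonzero vector of the lattice $\mathbb Z^nz$. It contains $\Sigma_1$. Let $\mathfrak F=\mathfrak F^n$ consist of the $z\in\widetilde{\mathfrak F}$ with all $|x_{ij}|\le\frac12$ and with upper left block in $\mathfrak F^{n-1}$. This is the domain described in [L1, Remark 2.27]. It contains $\Sigma_{1,1/2}$, and all $y_j\ge\sqrt3/2$ on it. A generic $\Gamma$-orbit meets it in $2^{n-1}$ points, which differ by signs. We normalize the norm on $L^2(\Gamma\backslash\mathbb H^n)$ by $\|f\|^2=\int_{\mathfrak F}|f|^2d^*z$. Null sets are ignored throughout, also in suprema.

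**Definition 1.4 (Automorphic lifting).** $\widetilde F$ is the $\Gamma$-invariant function equal to $F$ on $\widetilde{\mathfrak F}$.

Let $(I,J)$ run over the pairs of subsets of $\{1,\dots,n\}$ with $1\le|I|=|J|\le n/2$. There are $D=\sum_{1\le k\le n/2}\binom nk^2$ of them. Lee's multiplier is
$$\widehat\natural(\ell_\infty,\ell_p)=\prod_{(I,J)}\Bigl(1-p^{-\sum_{i\in I}\ell_{\infty,i}-\sum_{j\in J}\ell_{p,j}}\Bigr).\tag{1.5}$$
Let $\mathcal N\le2^D$ be the maximum of $|\widehat\natural|$ over purely imaginary parameters. It does not depend on $p$. Write $f_{\rm cusp}$ for the orthogonal projection of $f$ to the cuspidal subspace.

**Theorem 1.6.** *Let $\Phi$ be a smooth function on $\mathbb H^n$, invariant under the upper triangular matrices in $\Gamma$, with parameters $\ell_\infty$ and $\ell_p$. If $f\in L^2(\Gamma\backslash\mathbb H^n)$ agrees with $\Phi$ on $\Sigma_Y$ for some $Y\ge1$, then*
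$$|\widehat\natural(\ell_\infty,\ell_p)|^2\int_{\Sigma_{p^DY,\,1/2}}|\Phi|^2\,d^*z\ \le\ \mathcal N^2\,\|f_{\rm cusp}\|^2.$$

### 1.2. Approximate converse theorem

If $g\in PGL(n,\mathbb Q_v)$ has Cartan decomposition $k_1ak_2$, let $\sigma(g)$ be the Euclidean length of the projection of $(\ln|a_i|_v)_i$ to the vectors of sum zero. At the real place put $B_\delta=\{\sigma<\delta\}$.

A *standard bump function* $H_\delta$ is a smooth, nonnegative, bi-$PO(n)$-invariant function of integral $1$, supported in $B_\delta$, with $H_\delta(g^{-1})=H_\delta(g)$. Convolution with it multiplies a function of parameter $\ell$ by a scalar $\widehat H_\delta(\ell)$.

The *neighbours* of $z$ are the points of $zB_\delta$ and the points $\beta z$ with $\beta\in G_q^{(j)}$, $q\in S-\{\infty\}$, $j\le n/2$. Let $B_1$ be the set of $z\in\mathfrak F$ that have a neighbour outside $\widetilde{\mathfrak F}$. Let $B_2$ be the set of neighbours of points of $\mathfrak F$ that lie outside $\mathfrak F$. Finally put
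$$A_\infty=\sum_{j<n}\bigl\|(\mathcal C^{(j)}-\lambda_\infty^{(j)}(\ell_\infty))H_\delta\bigr\|_1^2,\qquad A_S=\sum_{q\in S-\{\infty\}}\ \sum_{j\le n/2}(\sharp G_q^{(j)})^2,$$
$$\mathcal W(Y)=\int_Y^\infty\!\!\cdots\int_Y^\infty|W(y)|^2\,d^*y.$$

**Theorem 1.7 (Approximate converse theorem).** *Suppose that $\widehat\natural(\ell_\infty,\ell_p)\ne0$. For every $\delta>0$ and every standard bump function with $\widehat H_\delta(\ell_\infty)\neq0$, there is an unramified cuspidal representation $\pi$ of $PGL(n,\mathbb A)$ such that*
$$d_S(\pi,\Pi_M)\le\sup_{B_2}|F-\widetilde F|^2\cdot\frac{\mathcal N^2}{2^{n-1}|\widehat H_\delta(\ell_\infty)|^2}\cdot\frac{\operatorname{Vol}(B_1)\,(A_\infty+A_S)}{|\widehat\natural(\ell_\infty,\ell_p)|^2\ \mathcal W(p^De^{\sqrt2\delta})}.\tag{1.8}$$

Lemma 3.4 shows that $\widehat H_\delta(\ell_\infty)\ge\frac12$ whenever $\lambda_n(\ell_\infty)\delta^2\le\frac12$.

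The inequality printed in [L1] is stated for
$$0<\delta\le\delta_0=\ln\Bigl(1+\frac{n(n+6)}{8\sum_i|\ell_{\infty,i}+\rho_i|}\Bigr).$$
With $\theta=\frac{n^2-1}{2(n^2+1)}$ and $b=2^{n+1}$, it reads
$$d_S(\pi,\Pi_M)<\sup_{B_2^*}|F-\widetilde F|^2\cdot\frac{4(p^\theta+p^{-\theta})^{n2^{n-1}}\operatorname{Vol}(B_1^*)\,(A_\infty+e^{n(n+6)\delta/4}A_S)}{|\widehat\natural(\ell_\infty,\ell_p)|^2\ \mathcal W(p^be^{4\delta})}.\tag{1.9}$$
Here $B_i^*=B_i$ if $S=\{\infty\}$. Otherwise let $q_{\max}$ be the largest prime in $S$. The sets $B_i^*$ are then defined like $B_i$, but with the neighbours supplied by $T_{q_{\max}}^{\lfloor n/2\rfloor}$. These are the $\beta z$ with $\beta$ a Hermite matrix of determinant $q_{\max}^{\lfloor n/2\rfloor}$. The sign $<$ has to be read as $\le$ when the right side vanishes, as it does for a true cusp form.

**Theorem 1.10.**

1. *There is an exponent $b$, depending only on $n$, for which (1.9) holds whenever $\widehat\natural(\ell_\infty,\ell_p)\ne0$ and $0<\delta\le\delta_0$. If $n\le3$ and $S$ contains primes $q$ with $\frac{\sqrt3}2q_{\max}<q<q_{\max}$, we include their neighbours in $B_2^*$.*
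2. *For every sufficiently large even $n$, the inequality (1.9) with $b=2^{n+1}$ is false, even for $S=\{\infty\}$ and with $\le$ in place of $<$.*

**Remark 1.11.**

1. The printed constants go back to Lemmas 2.25 and 3.4 of [L1], whose estimates count $\binom nk$ factors where (1.5) has $\binom nk^2$.
2. The proviso in part 1 is the one departure from the printed statement that we do not show to be necessary. The argument of [L1] also uses those neighbours.
3. For $n=2,3$ we have $D\le2^{n+1}$. If $n=2$, then $\mathcal N\le16$. If $n=3$, then $\mathcal N^2\le3^9$, because the nine factors of (1.5) give the side lengths of three triangles inscribed in the unit circle. So when $|\widehat H_\delta(\ell_\infty)|\ge\frac12$, the constants in (1.8) improve on the printed ones for $n=3$ and all $p$, and for $n=2$ and $p\ge41$.

The comparison of eigenvalues in §3.1 is the quasi-mode argument of [BSV] and [L1]. The idea behind Lemma 2.7, that a rational central element of a Levi subgroup forces a constant term to vanish, is from [LV, §4]. The use of finite propagation in the cusp is from [LV, §2]. What we add is to define the kernel by finite differences, so that its constant terms telescope, and to estimate it on the quotient by a solvable group, where only the tempered spectrum occurs.

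## 2. Quasi-Maass forms and the annihilating kernel

### 2.1. Preliminaries

Let $G=PGL(n,\mathbb R)\times PGL(n,\mathbb Q_p)$, with Iwasawa decomposition $G=N\mathsf AK$. Here $\mathsf A$ is the diagonal subgroup and $K=PO(n)\times PGL(n,\mathbb Z_p)$. Let $\Gamma_p$ be the image of $GL(n,\mathbb Z[1/p])$ in $G$, and let $\Lambda$ be its upper triangular subgroup. Both are discrete, and both act transitively on $PGL(n,\mathbb Q_p)/PGL(n,\mathbb Z_p)$.

Hence $\Gamma_p\backslash G/K=\Gamma\backslash\mathbb H^n$, and $\Lambda\backslash G/K$ is the quotient of $\mathbb H^n$ by the upper triangular matrices in $\Gamma$. We normalize the measure on the latter as integration over $|x_{ij}|\le\frac12$. Put $R(\kappa)\phi(x)=\int_G\phi(xg)\kappa(g)\,dg$.

For a unipotent group $V$, let $\omega_V$ be the modulus of conjugation on $V$. Let $L$ be $G$ or a block diagonal Levi subgroup, and let $\mathcal H_L$ be the space of smooth compactly supported bi-$(K\cap L)$-invariant functions on $L$. The Abel–Satake transform is
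$$\mathcal S_L\kappa(a)=\omega_{N\cap L}(a)^{-1/2}\int_{N\cap L}\kappa(ua)\,du\qquad(a\in\mathsf A).$$
We use three standard facts. See [GV, Chapters 3 and 6] for the real place and [Ca, §IV], [Ma] for the place $p$. A summary is in [LV, §3].

**(a) Paley–Wiener and Satake.** The map $\mathcal S_L$ is a bijection from $\mathcal H_L$ onto the functions in $C_c^\infty(\mathsf A/(\mathsf A\cap K))$ invariant under the Weyl group of $L$ at each place. A function $\kappa\in\mathcal H_G$ is supported in $\{\sigma(g_\infty)\le r,\ \sigma(g_p)\le r'\}$ if and only if $\mathcal S_G\kappa$ is.

**(b) Selberg's principle.** If $\kappa\in\mathcal H_G$ and $\Phi$ is as in Theorem 1.6, then $R(\kappa)\Phi=\widehat\kappa(\ell_\infty,\ell_p)\Phi$, where
$$\widehat\kappa(\ell_\infty,\ell_p)=\int_{\mathsf A}\mathcal S_G\kappa(a)\prod_i|a_i|_\infty^{\ell_{\infty,i}}|a_i|_p^{-\ell_{p,i}}\,da.\tag{2.1}$$
The minus sign appears because $\Phi(\beta z,1)=\Phi(z,\beta^{-1})$ for $\beta\in\Lambda$.

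**(c) Plancherel.** On $L^2(G/K)$, the operator $R(\kappa)$ is unitarily equivalent to multiplication by $\widehat\kappa$ on a direct integral over the purely imaginary parameters.

For $x=uak\in G$ put $y_j(x)=\prod_{v=\infty,p}|a_{n-j}/a_{n-j+1}|_v$. By the product formula, this is the $\Lambda$-invariant extension of the coordinate $y_j$.

**Lemma 2.2.** *For $x,g\in G$ we have $y_j(xg)\ge e^{-\sqrt2(\sigma(g_\infty)+\sigma(g_p))}\,y_j(x)$.*

*Proof.* We have $y_j(xg)=y_j(x)y_j(kg)$. Write $kg=u'a'k'$. At each place, the diagonal entries of the triangular matrix $u'a'$ have absolute value between $\|g_v^{-1}\|^{-1}$ and $\|g_v\|$, where $\|\cdot\|$ is the operator norm. Finally $\|g_v\|\|g_v^{-1}\|\le e^{\sqrt2\sigma(g_v)}$. ∎

### 2.2. Quasi-Maass forms

This subsection records routine properties of (1.3). The function $W$ is real analytic and nonzero. It has moderate growth and decays rapidly as any $y_j\to\infty$ ([Go, Chapter 5], [Ja, §3]). In particular $0<\mathcal W(Y)<\infty$. Put $\Delta_k(z)=a_{n-1}\cdots a_{n-k}$ and $\Delta=\Delta_1\cdots\Delta_{n-1}$.

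**Lemma 2.3.** *For $Y>0$ and $s\ge2n^2$ we have $\sup_{\Sigma_Y}|F|\ll_{Y,s}\sup_y\Delta(y)^s|W(y)|$, which is finite for large $s$. Moreover, $F$ is smooth and has parameter $\ell_v$ at each $v\in M$.*

*Proof.* We may take $z\in\Sigma_{Y,1/2}$, so that its upper left block $z'$ has bounded inverse. The number $\Delta_k(\gamma z)$ is the volume spanned by the last $k$ rows of $\gamma z'$. Thus $\Delta_k(\gamma z)\gg_Y\Delta_k(\gamma)\ge1$, and so $\Delta(m\gamma z)\gg_Y m_1\cdots m_{n-1}\Delta(\gamma)$.

Reducing the unipotent Iwasawa factor of $\gamma$ gives a coset representative with entries $O(\Delta(\gamma))$. Hence $\sum_\gamma\Delta(\gamma)^{-s}$ converges. Since $|c(m_1,\dots,m_{n-1})|\le(m_1\cdots m_{n-1})^{2n}$, the bound follows, together with locally uniform convergence. Elliptic regularity gives the assertion at $\infty$.

By Shintani's formula [Sh], $F$ is the restriction to the real place of the sum of $\prod_vW_v(\operatorname{diag}(\gamma,1)g)$ over $N(n-1,\mathbb Q)\backslash GL(n-1,\mathbb Q)$. Here $W_q$ is a spherical Whittaker function for $q\in M$, and is supported on $N(\mathbb Q_q)PGL(n,\mathbb Z_q)$ otherwise. This sum is invariant under rational upper triangular matrices. So for $q\in M$ it inherits from $W_q$ the Hecke eigenvalues $c(1,\dots,q,\dots,1)=\lambda_q^{(j)}(\ell_q)$. ∎

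Put $\mathcal M(Y)=\int_{\Sigma_{Y,1/2}}|F|^2d^*z$ and $c_k=c(p^k,1,\dots,1)$.

**Lemma 2.4.** *We have $\mathcal M(Y)\ge2^{n-1}\sum_{k\ge0}|c_k|^2\,\mathcal W(p^kY)\ge2^{n-1}\mathcal W(Y)$.*

*Proof.* Integrate (1.3) against $\exp 2\pi i(\pm m_1x_{n-1,n}\pm\dots\pm m_{n-1}x_{1,2})$ over the columns of $x$, from right to left. Only one term survives. It has the given $m$, and its $\gamma$ is the diagonal matrix determined by the signs. Apply Bessel's inequality to the $2^{n-1}$ choices of signs and the indices $(p^k,1,\dots,1)$. Then integrate in $y$ and replace $y_1$ by $p^{-k}y_1$. ∎

### 2.3. The annihilating kernel

Let $a_{I,J}\in\mathsf A$ have entries $p$ in the positions $I$ at the real place, entries $p$ in the positions $J$ at the place $p$, and entries $1$ elsewhere on the diagonal. Write $\tau_a\phi(x)=\phi(ax)$. For $\epsilon>0$, define $\kappa\in\mathcal H_G$ by
$$\mathcal S_G\kappa=\prod_{(I,J)}(1-\tau_{a_{I,J}})\ \mathcal S_G\bigl(H_\epsilon\otimes1_{PGL(n,\mathbb Z_p)}\bigr).\tag{2.5}$$
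This is possible by (a), because the Weyl groups permute the $a_{I,J}$. By (2.1), $\widehat\kappa=\widehat\natural\,\widehat H_\epsilon$.

**Lemma 2.6.** *For $x\in G$ and $g\in\operatorname{supp}\kappa$ we have $y_j(xg)\ge p^{-D}e^{-\sqrt2\epsilon}y_j(x)$.*

*Proof.* Let $\xi\in\mathbb R^n$ be a unit vector of sum zero, and put $\xi_I=\sum_{i\in I}\xi_i$. Then
$$\sum_{|I|=k}\xi_I=0,\qquad\sum_{|I|=k}\xi_I^2=\binom{n-2}{k-1}\le\frac12\binom nk.$$
By Cauchy–Schwarz, every subsum of $\sum_{(I,J)}\xi_I$ is at most $\frac12\sum_{(I,J)}|\xi_I|\le D/\sqrt8$. The same holds for $\xi_J$. Hence every product of distinct $a_{I,J}$ has $\sigma\le D\ln p/\sqrt8$ at each place. Expand (2.5), and apply (a) and Lemma 2.2. ∎

**Lemma 2.7.** *For $f\in L^2(\Gamma\backslash\mathbb H^n)$ we have $R(\kappa)f=R(\kappa)f_{\rm cusp}$.*

*Proof.* The product of all the $a_{I,J}$ is trivial in $G$. So $\overline{\widehat\kappa}=(-1)^D\widehat\kappa$ on imaginary parameters, and (c) gives $\overline{\kappa(g^{-1})}=(-1)^D\kappa(g)$. Thus $R(\kappa)$ is self-adjoint up to sign, and it suffices to show that its image is cuspidal. By density we may take $f$ continuous and compactly supported.

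Let $P=UL$ be a standard maximal parabolic subgroup, and let $I$ index a block of $L$ of size at most $n/2$. The element $\gamma=a_{I,I}$ lies in $\Gamma_p$ and is central in $L$. Therefore the constant term
$$\phi(x)=\int_{(U\cap\Gamma_p)\backslash U}f(ux)\,du$$
is left invariant under both $U$ and $\gamma$.

The constant term of $R(\kappa)f$ is $R(\kappa)\phi$. Since $G=PK$, and left translation by $P$ preserves these two invariances, it is enough to prove that $\int_G\phi\kappa=0$ for any continuous function $\phi$ on $G/K$ that has them. In Iwasawa coordinates,
$$\int_G\phi\,\kappa=\int_L\phi\,\omega_U^{-1/2}\,\kappa^L,\qquad\kappa^L(l)=\omega_U(l)^{-1/2}\int_U\kappa(ul)\,du,$$
and $\mathcal S_L\kappa^L=\mathcal S_G\kappa$.

Remove the factor $1-\tau_\gamma$ from (2.5). What remains is invariant under the Weyl groups of $L$, so by (a) it equals $\mathcal S_L\kappa'$ for some $\kappa'\in\mathcal H_L$. As $\gamma$ is central in $L$, translation by $\gamma$ commutes with $\mathcal S_L$. Hence
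$$\kappa^L=\kappa'-\tau_\gamma\kappa'.$$
The product formula gives $\omega_U(\gamma)=1$. So $\phi\,\omega_U^{-1/2}$ is $\gamma$-invariant, and the integral vanishes. ∎

### 2.4. Proof of Theorem 1.6

The group $\Lambda$ is solvable, hence amenable. For a closed amenable subgroup, $L^2(\Lambda\backslash G)$ is weakly contained in $L^2(G)$. Consequently the norm of a convolution operator on the first space is at most its norm on the second [BHV, Theorems G.3.2, F.3.5, F.4.4]. Since $|\widehat H_\epsilon|\le1$ on imaginary parameters, (c) shows that $R(\kappa)$ has norm at most $\mathcal N$ on $L^2(\Lambda\backslash G/K)$.

Let $f_1$ equal $f_{\rm cusp}$ on $\Sigma_1$ and $0$ elsewhere, and regard it as a function on $\Lambda\backslash G/K$. Its norm is at most $\|f_{\rm cusp}\|$, because $\Sigma_{1,1/2}\subset\mathfrak F$. Put $Y'=p^De^{\sqrt2\epsilon}Y$. By (b) and Lemmas 2.6 and 2.7, on $\Sigma_{Y'}$ we have
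$$\widehat\kappa(\ell_\infty,\ell_p)\,\Phi=R(\kappa)\Phi=R(\kappa)f=R(\kappa)f_{\rm cusp}=R(\kappa)f_1.$$
Therefore
$$|\widehat\natural(\ell_\infty,\ell_p)\widehat H_\epsilon(\ell_\infty)|^2\int_{\Sigma_{Y',1/2}}|\Phi|^2d^*z\le\mathcal N^2\|f_{\rm cusp}\|^2.$$
Let $\epsilon\to0$, so that $\widehat H_\epsilon(\ell_\infty)\to1$. ∎

## 3. Proofs

### 3.1. Proof of Theorem 1.7

Put $f=\widetilde F*H_\delta$, which is bounded by Lemma 2.3. By Lemma 2.2 it equals $\widehat H_\delta(\ell_\infty)F$ on $\Sigma_Y$ for $Y=e^{\sqrt2\delta}$. Theorem 1.6 gives
$$\mathcal N^2\|f_{\rm cusp}\|^2\ge|\widehat H_\delta(\ell_\infty)\,\widehat\natural(\ell_\infty,\ell_p)|^2\,\mathcal M(p^De^{\sqrt2\delta})>0.\tag{3.1}$$

Let $\mathcal D$ run over the operators $\mathcal C^{(j)}-\lambda_\infty^{(j)}(\ell_\infty)$ and $T_q^{(j)}-\lambda_q^{(j)}(\ell_q)$ corresponding to the terms of $d_S$. Each of them kills $F$. Put $E=\widetilde F-F$, which vanishes on $\widetilde{\mathfrak F}$, and $\eta=\sup_{B_2}|E|$.

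In the Casimir case, $\mathcal Df=E*\mathcal DH_\delta$. On $\mathfrak F$ this vanishes outside $B_1$ and is bounded by $\eta\|\mathcal DH_\delta\|_1$.

In the Hecke case, $\|\mathcal Df\|=\|(\mathcal D\widetilde F)*H_\delta\|\le\|\mathcal D\widetilde F\|$. On $\mathfrak F$ we have $\mathcal D\widetilde F=T_q^{(j)}E$, which vanishes outside $B_1$ and is bounded by $\eta\,\sharp G_q^{(j)}$. The two cases together give
$$\sum_{\mathcal D}\|\mathcal Df\|^2\le\eta^2\operatorname{Vol}(B_1)(A_\infty+A_S).\tag{3.2}$$

The cuspidal subspace has an orthonormal basis of Hecke–Maass forms $u_i$, belonging to unramified cuspidal representations $\pi_i$. The Hecke operators, and the convolutions with $H_\delta$ and $\mathcal DH_\delta$, are bounded normal operators having the $u_i$ as eigenvectors. So $\langle\mathcal Df,u_i\rangle$ is $\langle f,u_i\rangle$ times the eigenvalue of $\mathcal D$ on $u_i$. By Bessel's inequality,
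$$\sum_id_S(\pi_i,\Pi_M)\,|\langle f,u_i\rangle|^2\le\sum_{\mathcal D}\|\mathcal Df\|^2.$$
The weights $|\langle f,u_i\rangle|^2$ sum to $\|f_{\rm cusp}\|^2>0$, and some $\pi=\pi_i$ has distance at most the weighted mean. By (3.1) and (3.2),
$$d_S(\pi,\Pi_M)\le\frac{\mathcal N^2\,\eta^2\operatorname{Vol}(B_1)(A_\infty+A_S)}{|\widehat H_\delta(\ell_\infty)\,\widehat\natural(\ell_\infty,\ell_p)|^2\,\mathcal M(p^De^{\sqrt2\delta})}.\tag{3.3}$$
Lemma 2.4 now gives (1.8). ∎

### 3.2. Proof of Theorem 1.10, part 1

**Lemma 3.4.** *We have $\widehat H_\delta(\ell_\infty)\ge1-\frac n{n+2}\lambda_n(\ell_\infty)\delta^2$.*

*Proof.* Let $v$ be a spherical unit vector of $\pi_\infty$. Then $\widehat H_\delta(\ell_\infty)=\int H_\delta(g)\operatorname{Re}\langle gv,v\rangle\,dg$. For a traceless symmetric matrix $X$,
$$1-\operatorname{Re}\langle e^Xv,v\rangle=\tfrac12\|e^Xv-v\|^2\le\tfrac12\|Xv\|^2.$$
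The quadratic form $\|Xv\|^2$ is $O(n)$-invariant, so it is a multiple of $\operatorname{tr}X^2=\sigma(e^X)^2$. Its trace is $n(n-1)\lambda_n(\ell_\infty)$, on a space of dimension $(n-1)(n+2)/2$. This determines the multiple and gives the bound. ∎

We deduce (1.9) from (3.3) in three steps.

**Step 1: the bump function.** We claim that $A_\infty\gg\delta^{-2n}$ for every standard bump function. Put $k=(\mathcal C^{(n-1)}-\lambda_\infty^{(n-1)}(\ell_\infty))H_\delta$. If $\sum|\mu_i+\rho_i|\le1/(3\delta)$, then $|\varphi_\mu-1|\le\frac12$ on $B_\delta$. Evaluating $\varphi_\mu*k$ at the identity gives
$$|\lambda_\infty^{(n-1)}(\mu)-\lambda_\infty^{(n-1)}(\ell_\infty)|\le3\|k\|_1.$$
The polynomial $\lambda_\infty^{(n-1)}(\mu)$ has degree exactly $n$, so Cauchy's estimate proves the claim.

Now put $\delta'=c\min(\delta,1)$, with $c\le\frac13$ small in terms of $n$. Let $H'$ be a standard bump function proportional to $\psi(\sigma^2/\delta'^2)$, for a fixed smooth cutoff $\psi$. Since $\delta\le\delta_0$, we have $\min(\delta,1)\ll(1+\|\ell_\infty\|)^{-1}$. Lemma 3.4 and differentiation of $H'$ then give
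$$\widehat{H'}(\ell_\infty)\ge\tfrac12,\qquad A_\infty(H')\ll\delta'^{-2n}\ll A_\infty+1.$$
If $n\ge3$, then $\delta_0\ll1$, and so $A_\infty\gg1$. If $S\ne\{\infty\}$, then $A_S\ge1$. In both cases
$$A_\infty(H')+A_S\le C_n(A_\infty+A_S)\tag{3.5}$$
for a constant $C_n\ge1$.

If $n=2$ and $S=\{\infty\}$, keep $H'=H_\delta$ and $\delta'=\delta$ instead. Write $\ell_\infty=(\nu,-\nu)$, where $\nu$ is imaginary or lies in $(-\frac12,\frac12)$, and put $w=|\nu+\frac12|$. Then $\lambda_2(\ell_\infty)\le\max(w^2,w)$, while $\delta_0^2=\ln^2(1+1/w)\le\min(w^{-2},w^{-1})$. Lemma 3.4 again gives $\widehat{H'}(\ell_\infty)\ge\frac12$.

**Step 2: the sets.** Form $B_1$ and $B_2$ with radius $\delta'$. We show that $B_1\subset B_1^*$ and $\sup_{B_2}|E|\le\sup_{B_2^*}|E|$. This is clear for $S=\{\infty\}$. Otherwise put $Q=q_{\max}^{\lfloor n/2\rfloor}$, and note that $e^{\sqrt2\delta'}<\sqrt3$.

Attach to $z$ its row lattice $\mathcal L$ and its last row $v$. The value $E(z)$ depends only on the pair $(\mathcal L,v)$ up to similarity. Hermite matrices of determinant $Q$ produce all pairs $(\mathcal L',v')$ in which $\mathcal L'\subset\mathcal L$ has index $Q$ and $v'$ generates $\mathcal L'\cap\mathbb Rv$.

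If $z\in B_1$, a shortest vector $w\in\mathcal L-\mathbb Rv$ satisfies $|w|<q_{\max}|v|$. Extend $v,w$ to a basis of $\mathcal L$ and replace $v$ by $Qv$. In the resulting sublattice $Qv$ is not shortest, so $z\in B_1^*$.

Let $h(z)$ be the distance from $\mathcal L-\mathbb Rv$ to $\mathbb Rv$, divided by $|v|$. If $h(z)\ge1/Q$, then $v/Q$ is shortest in $\mathcal L+\mathbb Zv/Q$. The pair $(\mathcal L,v)$ is then represented in $B_2^*\cup\mathfrak F$.

On $\mathfrak F$ we have $h\ge\sqrt3/2$. Hence $h\ge\frac12$ on $\mathfrak FB_{\delta'}$, and $h\ge\sqrt3/(2q)$ on $G_q^{(j)}\mathfrak F$. Both bounds are at least $1/Q$, unless $n\le3$ and $q>\frac{\sqrt3}2q_{\max}$. In that case the neighbours at $q$ lie in $B_2^*\cup\mathfrak F$ by definition.

**Step 3: the constant.** We use the triviality of the central character, in the spirit of [Br]. The $c_k$ are the complete symmetric functions of $n$ numbers with product $1$, and we set $c_k=0$ for $k<0$. By the Jacobi–Trudi identity, $\det(c_{k-i+j})_{1\le i,j\le n}=1$ for $k\ge0$. Hadamard's inequality gives $\sum_{|i-k|<n}|c_i|^2\ge1$. Taking $k=0,2n,\dots,2n(r-1)$ and using Lemma 2.4, we get
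$$\mathcal M(Y)\ge r\,\mathcal W(p^{2nr}Y).$$
Choose an integer $r>4^DC_n$. Then (3.3) for $H'$, together with (3.5) and Step 2, gives (1.9) with $b=D+2nr$. ∎

### 3.3. Proof of Theorem 1.10, part 2

Fix a large even $n$, take $M=\{\infty,p\}$ and $S=\{\infty\}$, and let $p\to\infty$. In this subsection, constants implied in exponents are absolute.

**The local data.** Let $\pi_p$ have Satake parameters $e^{2\pi i/n}p^{\pm1/4}$, each repeated $n/2$ times. It is induced from complementary series of $GL(2)$, and is unitary and generic with trivial central character.

Let $\ell_\infty=2it\rho$ with $t_0\le t\le t_0+1/p$, where $t_0\asymp p^{2^{n+3}}$ is a multiple of $2\pi/\ln p$. As $t$ varies, $\lambda_n(\ell_\infty)$ covers an interval of length $\gg1$. There are $O(t^{n^2})$ cusp forms with Laplace eigenvalue $O(t^2)$ [Do]. So we can choose $t$ such that every unramified cuspidal $\pi$ satisfies
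$$d_S(\pi,\Pi_M)\gg t^{-2n^2}.\tag{3.6}$$

A factor of (1.5) with $|I|=k$ has the form $1-w$ with $\arg w=2\pi k/n+o(1)$. Its modulus is therefore $\gg\max(1,|w|)$. If $k$ is odd, half of these factors have $|w|\ge p^{1/4}$. Taking for $k$ the largest odd integer at most $n/2$, we obtain
$$|\widehat\natural(\ell_\infty,\ell_p)|^2\gg p^{\frac14\binom nk^2}.\tag{3.7}$$

**The Whittaker function.** Crude estimates suffice here; sharper ones are in [BT] and [BHM]. For $s=1,2$, Stade's formula [St] states that
$$Z(s):=\int|W(y)|^2(\det y)^sd^*y=C(n,s)\prod_{i,j}\frac{\Gamma\bigl((s+\ell_{\infty,i}-\ell_{\infty,j})/2\bigr)}{\Gamma\bigl((1+\ell_{\infty,i}-\ell_{\infty,j})/2\bigr)},$$
where $\det y=\prod y_j^{n-j}$. With $d=\binom n2$, Stirling's formula gives $Z(1)\asymp1$ and $Z(2)\asymp t^d$.

The integral of $|W|^2$ over the unit ball about $y$ is $\ll Z(1)(\det y)^{-1}\prod y_j^{j(n-j)}$. By elliptic regularity at scale $1/t$, the squared modulus of an $r$th derivative of $W$ at $y$ is $O(t^{2r+n^2})$ times this integral. Differentiating $W(yu)$ in a superdiagonal entry of the unipotent matrix $u$ multiplies it by $\pm2\pi iy_j$. Hence, for every $A>0$,
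$$|W(y)|^2\ll_At^{n^2}\prod_jy_j^{(j-1)(n-j)}(1+y_j/t)^{-A}.$$
Lemma 2.3 now gives $\sup_{\Sigma_{1/2}}|F|\ll t^{O(n^5)}$.

The same bound shows that the region where some $y_j>t^{1+1/(4d)}$ contributes $o(1)$ to $Z(2)$. Outside that region, $\det y\le t^{d+1/4}$. If in addition some $y_j\le t^{1/2}$, then $\det y\le t^{d-1/4}$, and such points contribute at most $t^{d-1/4}Z(1)$. The remaining points therefore contribute $\gg t^d$, and so
$$\mathcal W(t^{1/2})\gg t^{-d-1/2}.$$

**Conclusion.** Take a small $\delta\asymp1/t$ and a bump function of fixed profile as in §3.2, so that $\delta\le\delta_0$ and $A_\infty\ll t^{2n}$. Then $\mathfrak FB_\delta\subset\Sigma_{1/2}$ and $\operatorname{Vol}(B_1^*)\ll1$. Also $p^{2^{n+1}}e^{4\delta}\le t^{1/2}$ for large $p$. If (1.9) held with $b=2^{n+1}$, then (3.6) and (3.7) would give
$$p^{\frac14\binom nk^2}\ll t^{O(n^5)}\ll p^{O(n^52^n)}\qquad(p\to\infty).$$
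This is impossible for large $n$, since $\binom nk^2\ge4^n/n^4$. ∎
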